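# Consistency Strength of Stationary Reflection at the First Inaccessible Cardinal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that if every stationary subset of the first inaccessible cardinal reflects, then there is an inner model with a Woodin cardinal. The result extends to every weakly inaccessible cardinal that is not weakly Mahlo, and it is enough to assume reflection for the stationary subsets of one stationary set.

## 1. Introduction

Reflection of stationary sets at regular cardinals has low consistency strength. Mekler and Shelah [MS89] showed that less than a weakly compact cardinal suffices to make every stationary subset of the first $\omega$-Mahlo cardinal reflect. Jech and Shelah [JS93] matched the Axiom of Full Reflection at an $n$-Mahlo cardinal with $\Pi^1_n$-indescribability. Gitik and Witzany [GW96] showed that at a measurable cardinal this axiom adds no strength at all.

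At an inaccessible cardinal that is not Mahlo these methods give nothing, because reflection has to take place at singular cardinals. Such reflection is consistent relative to an inaccessible limit of supercompact cardinals (see [HL17]). The closest lower bounds known to me are those of Cox [Co09] for reflection at points of small cofinality, and they stay within the Mitchell order. We prove that stationary reflection at a non-Mahlo inaccessible requires a Woodin cardinal. So the strength of stationary reflection at an inaccessible jumps from below a weakly compact cardinal to at least a Woodin cardinal once Mahloness is given up.

We recall the notation. A stationary set $S\subseteq\kappa$ *reflects at* $\alpha<\kappa$ if $\operatorname{cf}\alpha>\omega$ and $S\cap\alpha$ is stationary in $\alpha$. The set of such $\alpha$ is $\operatorname{Tr}(S)$, and $S$ *reflects* if $\operatorname{Tr}(S)\ne\emptyset$. For stationary $S$ and $T$, write $S<T$ if $T\setminus\operatorname{Tr}(S)$ is nonstationary. This relation is well-founded, and the *order* $o(\kappa)$ is its height on the stationary sets of regular cardinals. Thus $o(\kappa)>0$ exactly when $\kappa$ is weakly Mahlo. A set of ordinals is *closed* if it contains its limit points below its supremum. We write $\operatorname{acc}(X)$ for the set of $\alpha>0$ with $\sup(X\cap\alpha)=\alpha$.

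**Theorem.** *Assume that there is no inner model with a Woodin cardinal.*

*(i) Let $C$ be a closed set of singular cardinals. There is a function $F$ on $C$ with $F(\gamma)<\gamma$ such that, for every $\delta\in C\cap\operatorname{acc}(C)$ of uncountable cofinality, $F$ is strictly increasing on a club subset of $\delta$.*

*(ii) If $\kappa$ is weakly inaccessible and not weakly Mahlo, then every stationary subset of $\kappa$ has a stationary subset that does not reflect.*

*(iii) If $\kappa$ is weakly inaccessible and every stationary subset of $\kappa$ reflects, then $o(\kappa)$ is a nonzero limit ordinal. In particular $\kappa$ is weakly $\omega$-Mahlo.*

Part (ii) applies both to the first weakly inaccessible and to the first strongly inaccessible cardinal. By [Ek75], it also gives an almost free, non-free abelian group of size $\kappa$ for every $\kappa$ as in (ii). The bound $\omega$ in (iii) is optimal by [MS89]. The conclusion of (i) is a form of the strong non-reflection of [CDS95]. Its ancestor is Jensen's square on the singular cardinals, whose failure is studied in [CF08].

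Let $K$ be the core model. If the members of $C$ are singular in $K$, then (i) follows from Zeman's global square [Ze10]. The difficulty is that they may all be regular in $K$, as happens after Radin forcing. For such a point $\delta$ we iterate the derivative of $C\cap\delta$ along the levels of $K$ between $\delta$ and $\delta^+$. We show that the derivatives become bounded before $\delta^+$, and we read off $F(\delta)$ from the square sequence of $K$ at the level where this happens.

Several ingredients have predecessors. Sequences that eventually enter every club of an inner model come from [DS95]. The combination of square with collapses of hulls goes back to [DJS85], and threads through fine structural square sequences are exploited in [Sc07]. A club of singular cardinals is used to obtain lower bounds in the Mitchell order in [BGH].

The theorem is a lower bound, not an equiconsistency. The proof also does not apply to reflection at singular points below a Mahlo cardinal, or to reflection at $\omega_3$ to points of cofinality $\omega_1$.

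## 2. Proof of the theorem

No iteration trees appear in the proof. We use four facts about $K$ and one from pcf theory.

Assume that there is no inner model with a Woodin cardinal, and let $K=L[E]$ be the core model of [JeSt13]. We use Jensen's indexing of extenders; see [Fu11] for the translation between indexings. Write $J_\xi$ for the structure $(J^E_\xi,\in,E\cap J^E_\xi)$. For an infinite cardinal $\alpha$ of $K$ let

$$T(\alpha)=\{\tau:\ \alpha<\tau<\alpha^{+K},\ J_\tau\models \mathrm{ZFC}^-+\text{``$\alpha$ is the largest cardinal''}\},$$

$$M(\alpha)=\{\tau:\ \alpha<\tau<\alpha^{+K},\ J_\tau\prec J_{\alpha^{+K}}\}.$$

Then $M(\alpha)\in K$ is a club in $\alpha^{+K}$ contained in $T(\alpha)$. For $\tau\in T(\alpha)$ let $e_\tau$ be the $K$-least bijection of $\alpha$ onto $J_\tau$.

**(a) Weak covering** [JeSt13]. If $\delta$ is a singular cardinal, then $\delta^{+K}=\delta^+$.

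**(b) Condensation** (see [Ze02]). Let $\mathcal N$ be a level of $K$ with ultimate projectum $\delta\in\mathcal N$. Let $X\prec\mathcal N$ with $X\in K$ and $\delta\in X$, and suppose that $X\cap\delta$ is a limit cardinal of $K$ below $\delta$. Then the transitive collapse of $X$ is a level of $K$.

**(c) Local square** [SZ04]. For each uncountable cardinal $\alpha$ of $K$ there is a sequence $\langle c_\tau:\tau\in T(\alpha)\rangle\in K$ with the following properties.

- The set $c_\tau$ is closed in $\tau$, and $c_\tau\subseteq\{\sigma:\alpha<\sigma<\tau,\ J_\sigma\prec J_\tau\}$.
- We have $\operatorname{ot}(c_\tau)\le\alpha$, and $c_\tau$ is unbounded in $\tau$ if $\operatorname{cf}^K(\tau)>\omega$.
- If $\sigma<\tau$ is a limit point of $c_\tau$, then $c_\sigma=c_\tau\cap\sigma$.
- One formula, independent of $\alpha$, defines $c_\tau$ from $\tau$ in $J_\beta$ whenever $\tau<\beta$ are in $T(\alpha)$.

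This is the canonical sequence of Schimmerling and Zeman. They display it on a club of levels in $M(\alpha)$, and we use the locality of their construction. The set $c_\tau$ is defined from the level of $K$ that collapses $\tau$ and from the elementary initial segments of $J_\tau$, so the construction applies to every $\tau\in T(\alpha)$ that does not index an extender. No $\tau\in T(\alpha)$ indexes an extender, since that extender would witness a superstrong cardinal in $K$. Note that $c_\tau\subseteq M(\alpha)$ when $\tau\in M(\alpha)$.

**(d) Square on singular cardinals** [Ze10]. To each singular cardinal $\delta$ of $K$ one can assign a closed set $b_\delta\subseteq\delta$ of order type less than $\delta$, unbounded if $\operatorname{cf}^K(\delta)>\omega$. Every limit point $\alpha<\delta$ of $b_\delta$ is a singular cardinal of $K$ and satisfies $b_\alpha=b_\delta\cap\alpha$.

**(e) Exact upper bounds** (Shelah; see [AM10, Theorem 2.15]). Let $I$ be a proper ideal on an infinite cardinal $\nu$, let $\lambda>\nu^+$ be regular, and let $\langle f_\xi:\xi<\lambda\rangle$ be a $<_I$-increasing sequence of ordinal functions on $\nu$. Suppose that every unbounded subset of $\lambda$ has a subset of order type $\nu^+$ on which the sequence is pointwise increasing outside one set in $I$. Then the sequence has an exact upper bound $g$ with $\operatorname{cf}g(i)>\nu$ for all $i$. That is, $f_\xi<_Ig$ for all $\xi$, and every $u<_Ig$ satisfies $u<_If_\xi$ for some $\xi$.

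Let $\delta$ be inaccessible in $K$ and let $\tau\in M(\delta)$. Call $\alpha<\delta$ *$\tau$-good* if $\alpha$ is a cardinal of $K$ and the set $X=e_\tau''\alpha$ satisfies the following: $X\prec J_\tau$, $X\cap\delta=\alpha$, and $X$ collapses to some $J_{\bar\tau}$. In that case we write $\tau[\alpha]=\bar\tau$ and let

$$\pi_{\tau,\alpha}:J_{\tau[\alpha]}\to J_\tau$$

be the inverse of the collapse. It has critical point $\alpha$ and sends $\alpha$ to $\delta$. Also $\tau[\alpha]\in T(\alpha)$.

**Lemma 1.** *Let $\delta$ be inaccessible in $K$ and let $\tau\in M(\delta)$.*

*(i) The $\tau$-good ordinals contain a club of $\delta$ that belongs to $K$.*

*(ii) Let $\alpha$ be $\tau$-good, let $\pi=\pi_{\tau,\alpha}$, and let $\sigma\in M(\delta)\cap\operatorname{ran}\pi$. Then $\alpha$ is $\sigma$-good, $\sigma[\alpha]=\pi^{-1}(\sigma)$, and $J_{\sigma[\alpha]}\prec J_{\tau[\alpha]}$. Moreover $\pi(e_{\sigma[\alpha]})=e_\sigma$ and $\pi(c_{\sigma[\alpha]})=c_\sigma$.*

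*Proof.* (i) Take a level $\mathcal N$ of $K$ that contains $e_\tau$ and has projectum $\delta$. In $K$ there is a club of limit cardinals $\alpha<\delta$ such that the elementary hull $X$ of $\alpha\cup\{e_\tau\}$ in $\mathcal N$ meets $\delta$ in $\alpha$. For these $\alpha$ we have $X\cap J_\tau=e_\tau''\alpha$, and (b) applies.

(ii) Both $e_\sigma$ and $c_\sigma$ are defined from $\sigma$ in $J_\tau$. The same definitions give the corresponding objects for $\pi^{-1}(\sigma)$ in $J_{\tau[\alpha]}$. In particular $e_\sigma''\alpha=J_\sigma\cap\operatorname{ran}\pi$. The rest follows from $J_\sigma\prec J_\tau$. ∎

Now suppose that $\delta$ is a singular cardinal which is regular in $K$, and let $\nu=\operatorname{cf}\delta$. Then $\delta$ is inaccessible in $K$, and $M(\delta)$ is a club in $\delta^+$ by (a). For $\tau\in M(\delta)$, the set $J_\tau$ is the union of $\nu$ sets of the form $e_\tau''\eta$ with $\eta<\delta$. This gives:

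$(*)$ If $X\subseteq M(\delta)$ is unbounded, then $X\cap e_\tau''\eta$ has a subset of order type $\nu^+$ for some $\tau\in M(\delta)$ and $\eta<\delta$.

**Lemma 2.** *Let $\delta$ and $\nu$ be as above, and let $I$ be a proper ideal on $\nu$. Let $\langle\alpha_i:i<\nu\rangle$ be ordinals below $\delta$ such that every club of $\delta$ in $K$ contains $\alpha_i$ for $I$-almost all $i$.*

*(i) For each $\tau\in M(\delta)$ and almost all $i$, the ordinal $\alpha_i$ is $\tau$-good and inaccessible in $K$, and $\tau[\alpha_i]\in M(\alpha_i)$.*

*(ii) If $\xi_i<\alpha_i^{+K}$ for all $i$, then some $\tau\in M(\delta)$ satisfies $\xi_i<\tau[\alpha_i]$ for almost all $i$.*

*Proof.* Put $f_\tau(i)=\tau[\alpha_i]$ if $\alpha_i$ is $\tau$-good, and $f_\tau(i)=0$ otherwise. Fix $\tau\in M(\delta)$ and $\eta<\delta$. For almost all $i$, the ordinal $\alpha_i$ is $\tau$-good and above $\eta$. For such $i$, Lemma 1 shows that $\sigma\mapsto f_\sigma(i)$ is increasing on $M(\delta)\cap e_\tau''\eta$, with values below $f_\tau(i)$.

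Hence $\langle f_\tau:\tau\in M(\delta)\rangle$ is $<_I$-increasing, and by $(*)$ it satisfies the hypothesis of (e). Let $g$ be an exact upper bound with $\operatorname{cf}g(i)>\nu$ for all $i$. By exactness, $g(i)\le\alpha_i^{+K}$ for almost all $i$.

**Claim 1.** *Let $Z_i$ be a club in $g(i)$ for each $i$. There is an unbounded set $X\subseteq M(\delta)$ of ordinals of cofinality $\nu^+$ such that, for each $\tau\in X$, $f_\tau(i)$ is a limit point of $Z_i$ below $g(i)$ for almost all $i$.*

*Proof.* By exactness, for each $\sigma\in M(\delta)$ there is $\sigma^*\in M(\delta)$ such that $Z_i$ meets $[f_\sigma(i),f_{\sigma^*}(i))$ for almost all $i$. Let $X$ be the set of limit points of $M(\delta)$ below $\delta^+$ that have cofinality $\nu^+$ and are closed under $\sigma\mapsto\sigma^*$.

Fix $\tau\in X$. As $\operatorname{cf}\tau>\nu$, some $M(\delta)\cap e_\tau''\eta$ contains a cofinal subset $Y$ of $\tau$ of order type $\nu^+$. For $\sigma\in Y$ the set

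$$N_\sigma=\{i:\ Z_i\cap[f_\sigma(i),f_\tau(i))=\emptyset\}$$

is in $I$. Consider those $i$ for which $\alpha_i$ is $\tau$-good and above $\eta$. For them the ordinals $f_\sigma(i)$, $\sigma\in Y$, increase to $f_\tau(i)$. If $f_\tau(i)$ is not a limit point of $Z_i$, then $i\in N_\sigma$ for all sufficiently large $\sigma\in Y$. There are at most $\nu$ such $i$, so they all lie in a single $N_\sigma$. ∎ (Claim 1)

**Claim 2.** *For each $\tau\in M(\delta)$ we have $J_{f_\tau(i)}\prec J_{g(i)}$ for almost all $i$.*

*Proof.* Let $Z_i^n=\{\xi<g(i):J_\xi\prec_{\Sigma_n}J_{g(i)}\}$. These sets are closed in $g(i)$ and decrease with $n$, and $Z_i^0$ is unbounded. Let $B$ be the set of $i$ for which some $Z_i^n$ is bounded. For $i\in B$ let $n_i$ be the largest $n$ such that $Z_i^n$ is unbounded, and put $Z_i=Z_i^{n_i}$. For $i\notin B$ put $Z_i=\bigcap_nZ_i^n$, which is a club because $\operatorname{cf}g(i)>\omega$. Let $X$ be given by Claim 1.

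Suppose that $B\notin I$. Choose $\tau\in X$ with $f_\tau(i)>\sup Z_i^{n_i+1}$ for almost all $i\in B$. For almost all $i\in B$, the structure $J_{f_\tau(i)}$ is then $\Sigma_{n_i}$-elementary but not $\Sigma_{n_i+1}$-elementary in $J_{g(i)}$. So there are a $\Pi_{n_i}$ formula $\psi_i(v)$ with parameters in $J_{f_\tau(i)}$ and a set $w_i$ such that

$$J_{g(i)}\models\psi_i(w_i),\qquad J_{f_\tau(i)}\models\neg\exists v\,\psi_i(v).$$

By exactness choose $\tau'\in X$ above $\tau$ with $w_i\in J_{f_{\tau'}(i)}$ for almost all $i\in B$. For almost all $i\in B$ we get $J_{f_{\tau'}(i)}\models\psi_i(w_i)$. But $J_{f_\tau(i)}\prec J_{f_{\tau'}(i)}$ for almost all $i$ by Lemma 1, a contradiction.

Thus $B\in I$, which proves the claim for $\tau\in X$. Since $X$ is unbounded, Lemma 1 gives it for all $\tau\in M(\delta)$. ∎ (Claim 2)

**Claim 3.** *$g(i)=\alpha_i^{+K}$ for almost all $i$.*

*Proof.* Otherwise, by Claim 2, the set $B$ of those $i$ for which $\alpha_i$ is a cardinal of $K$ and $g(i)\in T(\alpha_i)$ is not in $I$. Apply Claim 1 with $Z_i=c_{g(i)}$ for $i\in B$ and $Z_i=g(i)$ for the other $i$. Let $X$ be the resulting set.

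Let $\tau\in X$. The order type of $c_\tau$ is at most $\delta$ and has cofinality $\nu^+$, so it is less than $\delta$. Apply Lemma 1(ii) at a level above $\tau$. For almost all $i$, an embedding with critical point $\alpha_i>\operatorname{ot}(c_\tau)$ sends $c_{f_\tau(i)}$ to $c_\tau$, so these two sets have the same order type. By coherence,

$$\operatorname{ot}(c_\tau)=\operatorname{ot}\bigl(c_{g(i)}\cap f_\tau(i)\bigr)\quad\text{for almost all }i\in B.$$

Given $\sigma<\tau$ in $X$, choose $i\in B$ such that this equation holds for both, and such that $f_\sigma(i)<f_\tau(i)$ are limit points of $c_{g(i)}$. Then $\operatorname{ot}(c_\sigma)<\operatorname{ot}(c_\tau)$. So $\tau\mapsto\operatorname{ot}(c_\tau)$ maps $X$ injectively into $\delta$. This is impossible, as $|X|=\delta^+$. ∎ (Claim 3)

Claims 2 and 3 give $\tau[\alpha_i]\in M(\alpha_i)$ for almost all $i$. For such $i$, the inaccessibility of $\delta$ in $J_\tau$ transfers to $\alpha_i$ in $J_{\alpha_i^{+K}}$, and hence in $K$. This proves (i). Part (ii) follows from Claim 3 and exactness. ∎ (Lemma 2)

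Fix a closed set $C$ of singular cardinals, and let $R$ be the set of its members that are regular in $K$. Let $\delta\in R$. Call $\tau\in M(\delta)$ *short* if $c_\tau$ is unbounded in $\tau$ and $\operatorname{ot}(c_\tau)<\delta$. By recursion on $\tau\in M(\delta)$ we define sets $D_\tau=D^\delta_\tau\subseteq C\cap\delta$. They need not belong to $K$.

If $\tau$ is short, put

$$D_\tau=\bigcap_{\sigma\in c_\tau}D_\sigma .$$

If $\tau$ is not short, let $D_\tau$ consist of those $\alpha\in C\cap\delta$ such that

1. $\alpha\in x$ for every club $x$ of $\delta$ with $x\in e_\tau''\alpha$, and
2. $\alpha\in\operatorname{acc}(D_\sigma)$ for every $\sigma\in M(\delta)\cap e_\tau''\alpha$.

**Lemma 3.** *Let $\delta\in R$.*

*(i) Each $D_\tau$ is closed in $\delta$.*

*(ii) There is a function $\eta\in K$ with values below $\delta$ such that $D_\tau\setminus\eta(\sigma,\tau)\subseteq\operatorname{acc}(D_\sigma)$ whenever $\sigma<\tau$ are in $M(\delta)$.*

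*(iii) For every club $x\in K$ of $\delta$ there is $\tau$ such that $D_\tau\setminus x$ is bounded in $\delta$.*

*(iv) Let $\beta\in M(\delta)$, and let $\alpha\in R$ be $\beta$-good with $\beta[\alpha]\in M(\alpha)$. If $\tau\in M(\delta)\cap\operatorname{ran}\pi_{\beta,\alpha}$, then $\tau[\alpha]\in M(\alpha)$ and $D^\alpha_{\tau[\alpha]}=D^\delta_\tau\cap\alpha$.*

*Proof.* (i) We use induction on $\tau$. The short case is clear. In the other case let $\alpha<\delta$ be a limit point of $D_\tau$. Each member of $e_\tau''\alpha$ lies in $e_\tau''\gamma$ for all large $\gamma\in D_\tau\cap\alpha$. So conditions 1 and 2 pass to $\alpha$, and $\alpha\in C$ because $C$ is closed.

(ii) If $\tau$ is not short, let $\eta(\sigma,\tau)=e_\tau^{-1}(\sigma)+1$. If $\tau$ is short, let $\eta(\sigma,\tau)=\eta(\sigma,\zeta)$, where $\zeta$ is the least member of $c_\tau$ above $\sigma$. This recursion takes place in $K$.

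(iii) Take a successor member $\tau$ of $M(\delta)$ with $x\in J_\tau$. It is not short, so condition 1 applies.

(iv) Let $\pi=\pi_{\beta,\alpha}$. For $\bar\sigma<\beta[\alpha]$, elementarity gives $J_{\bar\sigma}\prec J_{\beta[\alpha]}$ if and only if $J_{\pi(\bar\sigma)}\prec J_\beta$. Hence $\bar\sigma\in M(\alpha)$ if and only if $\pi(\bar\sigma)\in M(\delta)$.

We now use induction on $\tau$, writing $\bar\tau=\tau[\alpha]$. As $\pi(c_{\bar\tau})=c_\tau$, one of $\bar\tau,\tau$ is short exactly when the other is. If they are short, then $c_\tau=\pi''c_{\bar\tau}$ and the induction hypothesis applies.

Otherwise use that $e_\tau''\gamma=\pi''(e_{\bar\tau}''\gamma)$ for $\gamma<\alpha$. A set $x$ in the domain of $\pi$ is a club of $\alpha$ exactly when $\pi(x)$ is a club of $\delta$, and then $\pi(x)\cap\alpha=x$. With the induction hypothesis, conditions 1 and 2 for $\gamma<\alpha$ therefore say the same thing at $\bar\tau$ and at $\tau$. ∎

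Since $\delta$ is regular in $K$, the function $\eta$ is bounded below $\delta$ on the pairs from any $Y\subseteq M(\delta)$ such that $Y\in K$ and $|Y|^K<\delta$. Also, by (ii), if $D_\tau$ is unbounded in $\delta$ then so is every earlier $D_\sigma$.

The next lemma is the place where it matters that all limit points of $C$ below $\delta$ are singular cardinals.

**Lemma 4.** *For every $\delta\in R$ there is $\tau\in M(\delta)$ such that $D^\delta_\tau$ is bounded in $\delta$.*

*Proof.* Let $\delta$ be the least counterexample and let $\nu=\operatorname{cf}\delta$. Fix an increasing sequence $\langle\gamma_i:i<\nu\rangle$ cofinal in $\delta$, and let $I$ be the ideal of bounded subsets of $\nu$. Put

$$h_\tau(i)=\min\bigl(D_\tau\setminus(\gamma_i+1)\bigr).$$

If $\sigma<\tau$ and $\gamma_i\ge\eta(\sigma,\tau)$, then $h_\tau(i)$ is a limit point of $D_\sigma$, and so $h_\sigma(i)<h_\tau(i)$. Thus $\langle h_\tau:\tau\in M(\delta)\rangle$ is $<_I$-increasing. By $(*)$ and the boundedness of $\eta$ on small sets of $K$, it satisfies the hypothesis of (e).

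Let $\langle\alpha_i:i<\nu\rangle$ be an exact upper bound with $\operatorname{cf}\alpha_i>\nu$. By exactness, $\alpha_i\le\delta$ for almost all $i$. Equality is excluded by the cofinality, so we may assume that $\alpha_i<\delta$ for all $i$.

We claim that for every $\tau\in M(\delta)$,

$$\alpha_i\in\operatorname{acc}(D_\tau)\quad\text{for almost all }i.\tag{1}$$

Let $u(i)=\sup(D_\tau\cap\alpha_i)$ if this is less than $\alpha_i$, and let $u(i)=0$ otherwise. By exactness there is $\tau'>\tau$ with $u<_Ih_{\tau'}$. For almost all $i$ we have $u(i)<h_{\tau'}(i)<\alpha_i$ and $h_{\tau'}(i)\in D_\tau$. For these $i$ the first alternative in the definition of $u(i)$ is impossible, which proves (1).

By (1) and Lemma 3(iii), Lemma 2 applies to $\langle\alpha_i:i<\nu\rangle$. So almost all $\alpha_i$ are regular in $K$. By (1) almost all of them lie in $C$, and hence in $R$. By the minimality of $\delta$, for these $i$ there is $\xi_i\in M(\alpha_i)$ such that $D^{\alpha_i}_{\xi_i}$ is bounded in $\alpha_i$.

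By Lemma 2(ii) choose $\tau$ with $\xi_i<\tau[\alpha_i]$ for almost all $i$. Apply Lemma 2(i) and Lemma 3(iv) with some $\beta>\tau$. For almost all $i$,

$$D^{\alpha_i}_{\tau[\alpha_i]}=D^\delta_\tau\cap\alpha_i ,$$

and this set is unbounded in $\alpha_i$ by (1). Then the earlier set $D^{\alpha_i}_{\xi_i}$ is unbounded too, a contradiction. ∎

For $\delta\in R$ let $r(\delta)$ be the least $\tau\in M(\delta)$ such that $D^\delta_\tau$ is bounded in $\delta$. Define $F$ on $C$ by

$$F(\delta)=\begin{cases}\operatorname{ot}(b_\delta)&\text{if }\delta\notin R,\\ \operatorname{ot}(c_{r(\delta)})&\text{if }\delta\in R\text{ and }r(\delta)\text{ is short},\\ 0&\text{otherwise.}\end{cases}$$

Clearly $F(\delta)<\delta$.

**Lemma 5.** *Let $\delta\in R\cap\operatorname{acc}(C)$ have uncountable cofinality. Then $r(\delta)$ is short, and $F$ is strictly increasing on a club subset of $\delta$.*

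*Proof.* Let $\nu=\operatorname{cf}\delta$ and $\tau=r(\delta)$. The sets $C\cap\delta$ and $D_\sigma$, for $\sigma\in M(\delta)\cap\tau$, are clubs in $\delta$.

Suppose first that $\tau$ is not short. For $\gamma<\delta$ put

$$Y_\gamma=M(\delta)\cap e_\tau''\gamma,\qquad Z_\gamma=C\cap\delta\cap\bigcap_{\sigma\in Y_\gamma}D_\sigma .$$

There is a countable set $Y^*\subseteq M(\delta)\cap\tau$ in $K$ such that every member of $Y_\gamma$ is at most some member of $Y^*$. This is clear if $Y_\gamma$ is bounded in $\tau$, since $M(\delta)$ is closed. Otherwise $\operatorname{cf}^K(\tau)<\delta$. If this cofinality were uncountable, then $c_\tau$ would be unbounded in $\tau$. Its order type could not be $\delta$, as $\delta$ is regular in $K$, and so $\tau$ would be short. Hence $\operatorname{cf}^K(\tau)=\omega$, and we take $Y^*$ to be a cofinal $\omega$-sequence in $Y_\gamma$ that belongs to $K$.

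By Lemma 3(ii) and the boundedness of $\eta$ on $Y_\gamma\cup Y^*$, the set $Z_\gamma$ contains a final segment of $C\cap\delta\cap\bigcap_{\sigma\in Y^*}D_\sigma$. As $\nu>\omega$, it follows that $Z_\gamma$ contains a club.

The ordinals that satisfy condition 1 for $\tau$ contain a club, by diagonal intersection in $K$. Let $\langle\delta_i:i<\nu\rangle$ be continuous, increasing and cofinal in $\delta$. For club many limit $i$, the ordinal $\delta_i$ satisfies condition 1 and lies in $\operatorname{acc}(Z_{\delta_j})$ for every $j<i$. All these $\delta_i$ belong to $D_\tau$, contrary to the choice of $\tau$. So $\tau$ is short.

Choose $\gamma^*<\delta$ above $\sup D_\tau$, above $\operatorname{ot}(c_\tau)$, and above all values of $\eta$ on pairs from $c_\tau$. For $\zeta\in c_\tau$ put

$$m(\zeta)=\min\bigl(D_\zeta\setminus(\gamma^*+1)\bigr).$$

If $\sigma<\zeta$ are in $c_\tau$, then $m(\zeta)\in\operatorname{acc}(D_\sigma)$. In particular $m$ is strictly increasing.

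Let $\zeta\le\tau$ be a limit point of $c_\tau$, and let $s=\sup m''(c_\tau\cap\zeta)$. If $s<\delta$, then $s\in D_\sigma$ for all $\sigma\in c_\tau\cap\zeta$. Since $c_\zeta=c_\tau\cap\zeta$, the level $\zeta$ is short, and therefore $s\in D_\zeta$. For $\zeta=\tau$ this is impossible, so $m$ is cofinal in $\delta$. For $\zeta<\tau$ it shows that $m(\zeta)=s$. Thus $m$ is continuous, increasing and cofinal, and $\operatorname{cf}\tau=\nu$.

Choose a continuous increasing sequence $\langle\zeta_i:i<\nu\rangle$ of limit points of $c_\tau$ that is cofinal in $\tau$, and put $\alpha_i=m(\zeta_i)$. The $\alpha_i$ enumerate a club of $\delta$ contained in $C$. So Lemma 2 applies with $I$ the nonstationary ideal on $\nu$.

Fix $\beta\in M(\delta)$ above $\tau$. For club many $i$, the ordinal $\alpha=\alpha_i$ is $\beta$-good and belongs to $R$, we have $\beta[\alpha]\in M(\alpha)$, and $\tau\in\operatorname{ran}\pi_{\beta,\alpha}$. Fix such an $i$. As $\operatorname{ot}(c_\tau)<\alpha$, all members of $c_\tau$ lie in $\operatorname{ran}\pi_{\beta,\alpha}$. Put $\bar\zeta=\zeta_i[\alpha]$. By Lemma 1,

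$$c_{\bar\zeta}=\{\sigma[\alpha]:\sigma\in c_\tau\cap\zeta_i\},$$

and this set is cofinal in $\bar\zeta$. By Lemma 3(iv),

$$D^\alpha_{\bar\zeta}=D^\delta_{\zeta_i}\cap\alpha\subseteq\gamma^*+1 .$$

On the other hand, for $\sigma\in c_\tau\cap\zeta_i$ the set $D^\alpha_{\sigma[\alpha]}=D^\delta_\sigma\cap\alpha$ is unbounded in $\alpha$, because $\alpha=m(\zeta_i)\in\operatorname{acc}(D^\delta_\sigma)$. Hence $r(\alpha)=\bar\zeta$. This level is short, and so

$$F(\alpha_i)=\operatorname{ot}(c_\tau\cap\zeta_i).$$

The right side is strictly increasing in $i$. ∎

We can now finish the proof of the theorem. For (i), let $\delta\in C\cap\operatorname{acc}(C)$ have uncountable cofinality. If $\delta\in R$, use Lemma 5. If $\delta\notin R$, then $\operatorname{acc}(b_\delta)\cap C\cap\delta$ is a club in $\delta$. By (d), its members $\alpha$ are singular in $K$ and satisfy $F(\alpha)=\operatorname{ot}(b_\delta\cap\alpha)$. So $F$ is strictly increasing on this club.

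For (ii), let $C$ be a club of $\kappa$ consisting of singular cardinals, and take $F$ from (i). Given a stationary $S\subseteq\kappa$, Fodor's lemma yields a stationary $S'\subseteq S\cap C$ on which $F$ is constant. If $S'$ reflected at $\delta$, then $\delta$ would belong to $C\cap\operatorname{acc}(C)$. But the club of $\delta$ given by (i) contains at most one member of $S'$. So $S'$ does not reflect.

For (iii), part (ii) shows that $o(\kappa)>0$. Let $S\subseteq\kappa$ be a stationary set of regular cardinals. Its intersection with any club reflects, so $\operatorname{Tr}(S)$ is stationary. A singular ordinal of uncountable cofinality has a club of singular ordinals below it, so $\operatorname{Tr}(S)$ consists of regular cardinals. Since $S<\operatorname{Tr}(S)$, no such $S$ has maximal rank, and $o(\kappa)$ is a limit ordinal. ∎
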